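\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\vr}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ball}{{\mathrm{B}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title{Operators with prescribed $s$-numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be infinite dimensional Banach spaces. We prove that every
strictly decreasing null sequence is exactly the sequence of approximation
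numbers $a_m(T)$ of some $T \in B(X,Y)$. The same holds for the Gelfand numbers,
the Kolmogorov numbers, and the absolute numbers $t_m(T)$. In each of the four
cases, repeated positive values cannot be allowed in general. For an arbitrary
sequence $\alpha_m \searrow 0$, and arbitrary $\vr_m > 0$, we construct
$T \in B(X,Y)$ with
$$
\alpha_m \leq t_m(T) \leq a_m(T) \leq (1+\vr_m) \alpha_m \qquad (m \in \N).
$$
This answers a question of Oikhberg, and shows that any two infinite dimensional
Banach spaces form a Bernstein pair.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper determines which sequences occur as the $s$-numbers of an operator
from $X$ to $Y$, no matter which infinite dimensional Banach spaces $X$ and $Y$
are given. The scalars may be real or complex.

Let $T \in B(X,Y)$. Fix an isometric embedding $J : Y \to \ell_\infty(\Lambda)$
and a quotient map $Q : \ell_1(\Lambda) \to X$, and write $q_F$ for the quotient
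map $Y \to Y/F$. The {\it approximation}, {\it Gelfand}, {\it Kolmogorov},
{\it absolute}, {\it Weyl}, {\it Chang}, and {\it Hilbert numbers} of $T$ are,
in this order,
$$
\begin{array}{lll}
a_m(T) & = & \inf \{ \|T-S\| : S \in B(X,Y), \ \rank S < m \}, \\
c_m(T) & = & \inf \{ \|T|_E\| : E \subset X \text{ closed}, \ \codim E < m \}, \\
d_m(T) & = & \inf \{ \|q_F T\| : F \subset Y, \ \dim F < m \}, \\
t_m(T) & = & a_m(JTQ) \ = \ d_m(JT), \\
x_m(T) & = & \sup \{ a_m(Tu) : \|u : \ell_2 \to X\| \leq 1 \}, \\
y_m(T) & = & \sup \{ a_m(vT) : \|v : Y \to \ell_2\| \leq 1 \}, \\
h_m(T) & = & \sup \{ a_m(vTu) : \|u : \ell_2 \to X\| \leq 1, \
             \|v : Y \to \ell_2\| \leq 1 \}.
\end{array}
$$
The value of $t_m(T)$ does not depend on $J$ and $Q$, and both $c_m(T)$ and
$d_m(T)$ lie between $t_m(T)$ and $a_m(T)$. Every $s$-scale satisfies
$|s_m(S) - s_m(T)| \leq \|S-T\|$. These facts can be found in
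\cite[Chapter 11]{Pie}. An operator is {\it approximable} if its approximation
numbers tend to $0$. We write $\alpha_m \searrow 0$ for a non-increasing
sequence with limit $0$.

By Bernstein's Lethargy Theorem, the distances from a vector to the members of a
strictly increasing chain of finite dimensional subspaces can be any sequence
$\alpha_m \searrow 0$ (see \cite[Section II.5.3]{Si}). The study of its analogue
for operators was begun by Hutton, Morrell, and Retherford \cite{HMR}. One calls
$(X,Y)$ a {\it Bernstein pair} if, for each $\alpha_m \searrow 0$, there are
$T \in B(X,Y)$ and a constant $C$ with $\alpha_m \leq a_m(T) \leq C \alpha_m$
for all $m$. Many classical pairs are shown to be of this kind in \cite{HMR},
and any pair becomes one, with $C = 1+\vr$, after passing to suitable subspaces.
Aksoy and Lewicki \cite{AL} obtained $C = 1$ for certain sequence spaces.
Plichko \cite{Pl} treated the Bernstein numbers, assuming that $X$ contains
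uniformly complemented copies of $\ell_2^n$.

For arbitrary pairs, the best result known to us is due to Oikhberg
\cite[Theorem 1.1]{Oi}. It provides an operator with
$$
\alpha_m/9 \leq t_m(T) \leq a_m(T) \leq 3 \alpha_{\lceil m/6 \rceil} ,
$$
for which also $\min\{x_m(T), y_m(T)\} \geq \alpha_m/(9\sqrt m)$ and
$h_m(T) \geq \alpha_m/(9m)$. (The survey \cite{Ak} quotes the upper estimate
with $m/4$ in place of $m/6$.) Because of the change of index, this does not
determine the order of $a_m(T)$ when, say, $\alpha_m = 2^{-m}$. It is asked in
\cite{Oi} whether $\alpha_m \leq a_m(T) \leq C\alpha_m$ can be achieved with a
fixed $C$. This question, and the question of exact equality, also appear in
\cite[Section 4]{Ak}.

Our first theorem shows that any $C > 1$ will do, and that the relative error
can even tend to $0$ as fast as we please. Let $\lambda_m$ be the absolute
projection constant of $\ell_2^m$. Recall that $\lambda_m \leq \sqrt m$.

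\begin{theorem}\label{thm:approx}
Let $X$ and $Y$ be infinite dimensional Banach spaces, let
$\alpha_m \searrow 0$, and let $(\vr_m)$ be any sequence of positive numbers.
Then there is an approximable $T \in B(X,Y)$ such that, for all $m$,
$$
\alpha_m \leq t_m(T) \leq a_m(T) \leq (1+\vr_m)\alpha_m ,
$$
$\min\{x_m(T), y_m(T)\} \geq \alpha_m/\lambda_m$, and
$h_m(T) \geq \alpha_m/\lambda_m^2$.
\end{theorem}

The order of the estimate for $h_m$ is optimal by \cite[Proposition 1.2]{Oi}.
For $x_m$ and $y_m$, the factor $1/\lambda_m$ cannot be increased for any $m$.
To see this, take $\alpha_1 = \ldots = \alpha_m$, and apply the following
observation.

\begin{proposition}\label{prop:optimal}
We have $x_m(T) \leq \|T\|/\lambda_m$ for all $T \in B(\ell_1,\ell_2)$, and
$y_m(T) \leq \|T\|/\lambda_m$ for all $T \in B(\ell_2,\ell_\infty)$.
\end{proposition}

One cannot take $\vr_m = 0$ in Theorem~\ref{thm:approx}: by
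\cite[Proposition 1.3]{Oi}, the equality $a_1(T) = a_2(T)$ fails for every
non-zero compact $T : \ell_2 \to c_0$. Our main result says that repeated values
are the only obstruction. Call a sequence $\alpha_m \searrow 0$
{\it admissible} if $\alpha_{m+1} < \alpha_m$ whenever $\alpha_m > 0$.

\begin{theorem}\label{thm:exact}
Let $X$ and $Y$ be infinite dimensional Banach spaces, and let $(\alpha_m)$ be
admissible. Let $s$ be one of the scales $a$, $c$, $d$, $t$, or any other
$s$-scale with $t_m \leq s_m \leq a_m$. Then there is an approximable
$T \in B(X,Y)$ with
$$
s_m(T) = \alpha_m \quad \text{for all } m \in \N .
$$
Given positive numbers $\vr_m$, one can arrange in addition that
$(1+\vr_m)^{-1} \alpha_m \leq t_m(T) \leq a_m(T) \leq (1+\vr_m)\alpha_m$ for
all $m$.
\end{theorem}

In the opposite direction, there are pairs for which no positive value can be
repeated, at any index.

\begin{proposition}\label{prop:strict}
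\begin{enumerate}
\item For each $T \in B(\ell_2,\ell_1)$, the sequence $(a_m(T)) = (c_m(T))$ is
admissible.
\item There is a space $X$, isomorphic to $\ell_2$, such that $(d_m(T))$ and
$(t_m(T))$ are admissible for each compact $T : X \to c_0$.
\end{enumerate}
\end{proposition}

(The list of pairs with $C=1$ given in \cite[Section 4]{Ak} formally includes
$(\ell_2,\ell_1)$. By part (1), repeated values have to be excluded there.)
Together, the last two results give a complete description.

\begin{corollary}\label{cor:char}
Let $s$ be one of the scales $a$, $c$, $d$, $t$. A sequence $(\alpha_m)$ is
admissible if and only if, for every pair $(X,Y)$ of infinite dimensional Banach
spaces, some $T \in B(X,Y)$ satisfies $s_m(T) = \alpha_m$ for all $m$.
\end{corollary}

The operator in Theorem~\ref{thm:exact} depends on the scale. We leave open
whether, for admissible sequences, $a_m(T)$ and $t_m(T)$ can always be made
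exactly equal to $\alpha_m$ at the same time.

Our construction also removes the change of index from \cite[Theorem 1.4]{Oi},
which concerns the ideal $\Gamma_p$ of operators factoring through an $L_p$
space. Define $a_m^{(\Gamma_p)}$ and $c_m^{(\Gamma_p)}$ like $a_m$ and $c_m$,
with the factorization norm $\gamma_p$ in place of the operator norm. Put
$K_p = \gamma_p(I_{\ell_2})$. This number is finite for $1 < p < \infty$, and
$K_2 = 1$.

\begin{corollary}\label{cor:factor}
The operator in Theorem~\ref{thm:approx} can be chosen so that, for all $m$ and
all $p \in (1,\infty)$,
$$
\alpha_m \leq c_m^{(\Gamma_p)}(T) \leq a_m^{(\Gamma_p)}(T) \leq
K_p (1+\vr_m)\alpha_m .
$$
\end{corollary}

As in \cite{Oi}, we use almost Euclidean subspaces of $Y$ and $X^*$, and we reach
$x_m$, $y_m$, $h_m$ by extending operators with values in $\ell_2^m$. The
operator of \cite{Oi} is a sum of independent finite rank pieces. Ours has the
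form $VDU$, where $D$ is diagonal on $\ell_2$, and each of $V$ and $U^*$ is a
series $\sum_j \mu_j V_j P_j$ built on the {\it nested} coordinate projections
$P_j$ of $\ell_2$. The embeddings $V_j$ are chosen so that
$\|\sum_j V_j z_j\|$ depends, approximately, only on the lengths of the vectors
$z_j$. A fixed point argument, applied to $D$, then removes the error.
Sums of Euclidean blocks with such approximate invariance have been obtained
before, by Odell, Rosenthal, and Schlumprecht \cite{ORS}, and by Catrina,
Ostrovska, and Ostrovskii \cite{COO}. We prove the version we need in
Lemma~\ref{l:blocks}.

All proofs are given in Section~\ref{proofs}. There, $\ball(X)$ is the closed
unit ball of $X$, and $|\cdot|$ is the Euclidean norm. The unit vectors are
denoted by $e_j$. We regard $\ell_2^m$ as the span of $e_1, \ldots, e_m$ in
$\ell_2$, and $P_m$ is the orthogonal projection onto it ($P_0 = 0$). When
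taking adjoints, we identify $\ell_2^*$ with $\ell_2$ by the bilinear pairing.

\section{Proofs}\label{proofs}

We use two classical facts, both valid over either field (see \cite{MS}).
By Dvoretzky's Theorem, for every infinite dimensional Banach space $Y$ and
every $N$ there is $W : \ell_2^N \to Y$ with $|z| \leq \|Wz\| \leq 2|z|$.
Next, let $\xi$ be uniformly distributed on the unit sphere of $\ell_2^N$, and
let $\omega(N)$ be the supremum of $\E|f(\xi) - \E f(\xi)|$ over all real
$1$-Lipschitz functions $f$ on this sphere. By L\'evy's concentration
inequality, $\lim_N \omega(N) = 0$.

A norm $\nu$ on the finitely supported real sequences will be called
{\it monotone} if $\nu(b) \leq \nu(b')$ whenever $|b_j| \leq |b'_j|$ for all $j$.

\begin{lemma}\label{l:blocks}
Let $Y$ be an infinite dimensional Banach space. For each $m \in \N$, let
$\eta_m > 0$, and let $\varphi(m) \geq m$ be an integer. Then there are operators
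$V_j : \ell_2^j \to Y$, and a monotone norm $\nu$ with $\nu(e_j) \geq 1$ for all
$j$, such that the following hold for all vectors $z_j \in \ell_2^j$.
\begin{enumerate}
\item $|z_j| \leq \|V_j z_j\|$ for each $j$.
\item $\|\sum_{j=1}^k V_j z_j\| \leq (1+\eta_k) \|\sum_{j=1}^n V_j z_j\|$
whenever $k \leq n$.
\item If $m \in \N$, $k = \varphi(m)$, and $M = \max_{j \leq k} |z_j|$, then
$$
\Big\| \sum_{j=1}^k V_j z_j \Big\| \geq
\nu\Big( \sum_{j=m}^k |z_j| e_j \Big) - \eta_m M , \qquad
\Big\| \sum_{j=m}^k V_j z_j \Big\| \leq
\nu\Big( \sum_{j=m}^k |z_j| e_j \Big) + \eta_m M .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Equip $Z_m = \prod_{j \leq \varphi(m)} \ball(\ell_2^j)$ with the metric
$\sum_j |z_j - z_j'|$. Fix a finite $(\eta_m/8)$-net $\mathcal N_m \subset Z_m$,
and denote its cardinality by $L_m$. Choose integers $N_j \geq j$ so large that
\begin{equation}\label{eq:dims}
2\omega(N_j) \leq \frac{2^{-m-2}\eta_m}{L_m \varphi(m)}
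\qquad \text{for } 1 \leq m \leq j .
\end{equation}

Following Mazur's construction of basic sequences, we select recursively
operators $W_j : \ell_2^{N_j} \to Y$ with $|z| \leq \|W_j z\| \leq 2|z|$. Given
$W_1, \ldots, W_k$, pick a finite set $\Phi_k \subset \ball(Y^*)$ such that
$\|y\| \leq (1+\eta_k) \max_{y^* \in \Phi_k} |y^*(y)|$ for all
$y \in \ran W_1 + \ldots + \ran W_k$. Then obtain $W_{k+1}$ by applying
Dvoretzky's Theorem to the common kernel of $\Phi_1 \cup \ldots \cup \Phi_k$.

Let $O_j : \ell_2^j \to \ell_2^{N_j}$ be the restrictions of independent Haar
distributed orthogonal (or unitary) matrices, and put $V_j = W_j O_j$. Then (1)
and (2) hold for every outcome. With $\xi_j$ independent and uniformly
distributed on the unit spheres of $\ell_2^{N_j}$, set
$$
\nu(b) = \E \Big\| \sum_j b_j W_j \xi_j \Big\| .
$$
This seminorm is invariant under changes of signs, hence monotone. As
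$\nu(e_j) \geq 1$, it is a norm. It remains to find an outcome satisfying (3).

Fix $m$, and let $k = \varphi(m)$. For $z \in Z_m$, put
$f_m(z) = \|\sum_{j \leq k} V_j z_j\|$. Let $g_m(z)$ be the integral of $f_m(z)$
with respect to $O_m, \ldots, O_k$, with $O_1, \ldots, O_{m-1}$ held fixed. For
every outcome, $f_m$ and $g_m$ are $2$-Lipschitz on $Z_m$. For fixed $z$ we can
write $O_j z_j = |z_j| \xi_j$, with $(\xi_j)$ as above. Thus the random vector
$S = \sum_{j=m}^k V_j z_j$ is symmetric, and for any fixed $y \in Y$ we have
$\E\|y+S\| = \frac12 \E(\|y+S\| + \|y-S\|) \geq \E\|S\|$. Consequently,
\begin{equation}\label{eq:mean}
g_m(z) \geq \nu\Big( \sum_{j=m}^k |z_j| e_j \Big) ,
\quad \text{with equality if } z_j = 0 \text{ for all } j < m .
\end{equation}

For fixed $z$, the quantity $f_m(z)$ is $2$-Lipschitz in each $\xi_j$, and this
remains true after some of the other variables have been integrated out.
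Integrating out $\xi_k, \xi_{k-1}, \ldots, \xi_m$ one at a time, and using
\eqref{eq:dims}, we get
$$
\E |f_m(z) - g_m(z)| \leq \sum_{j=m}^k 2\omega(N_j) \leq
\frac{2^{-m-2}\eta_m}{L_m} .
$$
By Markov's inequality, the probability that $|f_m - g_m| > \eta_m/2$ at some
point of $\mathcal N_m$ is at most $2^{-m-1}$. These bounds add up to $1/2$.
Hence there is an outcome for which $|f_m - g_m| \leq \eta_m/2$ on
$\mathcal N_m$, for all $m$ simultaneously. As $f_m - g_m$ is $4$-Lipschitz,
$|f_m - g_m| \leq \eta_m$ on the whole of $Z_m$. Now (3) follows from
\eqref{eq:mean} by homogeneity.
\end{proof}

The next lemma is the classical argument behind Bernstein's theorem.

\begin{lemma}\label{l:coeff}
Let $\nu$ be a monotone norm with $\nu(e_j) \geq 1$ for all $j$, and let
$\sigma_m \searrow 0$. Then there are numbers $\mu_j \in [0,\sigma_j]$ such that
\begin{equation}\label{eq:coeff}
\sigma_m - \sigma_{k+1} \leq \nu\Big( \sum_{j=m}^k \mu_j e_j \Big) \leq \sigma_m
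\qquad \text{whenever } m \leq k .
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$. By the Intermediate Value Theorem, we can choose non-negative numbers
$\mu_{n,n}, \mu_{n-1,n}, \ldots, \mu_{1,n}$, in this order, so that
$\nu(\sum_{j=m}^n \mu_{j,n} e_j) = \sigma_m$ for each $m \leq n$. Monotonicity
gives $\mu_{j,n} \leq \sigma_j$. By monotonicity and the triangle inequality,
the numbers $\mu_{j,n}$ satisfy \eqref{eq:coeff} for $m \leq k < n$. Pass to a
subsequence of indices $n$ along which $\mu_{j,n}$ converges for every $j$.
\end{proof}

We now come to the main step.

\begin{proposition}\label{p:key}
Let $Y$ be an infinite dimensional Banach space, let $\beta_m \searrow 0$, and
let $\delta_m > 0$. Then there is $V \in B(\ell_2,Y)$ such that, for all
$m \in \N$ and $x \in \ell_2$,
\begin{equation}\label{eq:key}
\|Vx\| \geq \beta_m |P_m x| , \qquad
\|V(I-P_{m-1})\| \leq (1+\delta_m)\beta_m .
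\end{equation}
\end{proposition}

\begin{proof}
We may assume that all $\beta_m$ are positive. Indeed, the zero sequence is
trivial. If $\beta_n > 0 = \beta_{n+1}$, we replace the zeros by positive numbers
decreasing from $\beta_n$ to $0$, and use $VP_n$ in place of the resulting
operator $V$. By scaling, we may also assume that $\beta_1 \leq 1/2$.

Choose $\eta_m > 0$ with $\eta_1 \leq 1/12$, $\eta_{m+1} \leq \eta_m/2$, and
$10\eta_m \leq \delta_m\beta_m$. Put $\sigma_m = \beta_m + 6\eta_m$. Then
$\sigma_m \searrow 0$, and $\sigma_1 \leq 1$. Pick $\varphi(m) \geq m$ with
$\sigma_{\varphi(m)+1} \leq \eta_m$. Take $(V_j)$ and $\nu$ from
Lemma~\ref{l:blocks}, and then $(\mu_j)$ from Lemma~\ref{l:coeff}. For
$m \leq k$, define
$$
R_{m,k} = \sum_{j=m}^k \mu_j V_j P_j : \ell_2 \to Y .
$$

Suppose first that $m \leq k \leq \varphi(m)$, and $|x| \leq 1$. Apply the second
inequality of Lemma~\ref{l:blocks}(3), with $z_j = \mu_j P_j x$ for
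$m \leq j \leq k$, and $z_j = 0$ otherwise. As $|z_j| \leq \mu_j \leq 1$,
\eqref{eq:coeff} yields $\|R_{m,k}\| \leq \sigma_m + \eta_m$. For an arbitrary
$k \geq m$, cut the sum at the indices $m_0 = m$, $m_{i+1} = \varphi(m_i)+1$.
Since $\sigma_{m_{i+1}} \leq \eta_{m_i}$, we obtain
\begin{equation}\label{eq:tail}
\|R_{m,k}\| \leq \sum_{i \geq 0} (\sigma_{m_i} + \eta_{m_i}) \leq
\sigma_m + 2\sum_{i \geq 0} \eta_{m_i} \leq \sigma_m + 4\eta_m \leq
(1+\delta_m)\beta_m .
\end{equation}
As $\sigma_m + 4\eta_m \to 0$, the series
$V = \sum_{j=1}^\infty \mu_j V_j P_j$ converges in norm. For $j < m$ we have
$P_j(I-P_{m-1}) = 0$, hence $V(I-P_{m-1}) = \lim_k R_{m,k}(I-P_{m-1})$. So
\eqref{eq:tail} proves the second inequality in \eqref{eq:key}.

For the first one, fix $x \in \ell_2$, and put $z_j = \mu_j P_j x$. Letting
$n \to \infty$ in Lemma~\ref{l:blocks}(2), we see that
$\|R_{1,k}x\| \leq (1+\eta_k)\|Vx\| \leq 2\|Vx\|$ for every $k$. Therefore,
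$|z_j| \leq \|V_j z_j\| \leq 4\|Vx\|$ for every $j$. Moreover,
$|z_j| \geq \mu_j |P_m x|$ for $j \geq m$. Take $k = \varphi(m)$. By
Lemma~\ref{l:blocks}(3) and \eqref{eq:coeff},
\begin{align*}
(1+\eta_m)\|Vx\| \geq \|R_{1,k}x\|
& \geq |P_m x| \, \nu\Big( \sum_{j=m}^k \mu_j e_j \Big) - 4\eta_m\|Vx\| \\
& \geq (\sigma_m - \eta_m)|P_m x| - 4\eta_m\|Vx\| .
\end{align*}
As $\beta_m \leq 1$, it follows that
$$
\|Vx\| \geq \frac{\beta_m + 5\eta_m}{1+5\eta_m} |P_m x| \geq \beta_m |P_m x| .
\qedhere
$$
\end{proof}

To estimate $s$-numbers from below, we use the theorem of Krein, Krasnoselskii,
and Milman \cite[Lemma 2.c.8]{LT}: if $F$ and $G$ are subspaces of a Banach space
with $\dim F < \dim G < \infty$, then $G$ contains a unit vector at distance $1$
from $F$. Taking for $F$ the range of an approximating operator, we obtain, for
any $A \in B(Z,Z')$ and any $m$-dimensional $G \subset Z'$,
\begin{equation}\label{eq:KKM}
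\overline{A(\ball(Z))} \supset \rho \, \ball(G)
\quad \Longrightarrow \quad a_m(A) \geq \rho .
\end{equation}
We also recall two properties of $\lambda_m$ (see \cite{TJ}). An operator from a
subspace of a Banach space into $\ell_2^m$ extends to the whole space, with its
norm increased by a factor of at most $\lambda_m$. If the identity of $\ell_2^m$
factors through $\ell_\infty$ as $vu$, then $\|v\|\|u\| \geq \lambda_m$.

For a bounded sequence $\tau = (\tau_j)$, let $D_\tau$ be the diagonal operator
on $\ell_2$ with entries $\tau_j$.

\begin{proposition}\label{p:family}
Let $X$ and $Y$ be infinite dimensional Banach spaces, let
$\beta_m \searrow 0$, and let $\delta_m > 0$. Then there are
$U \in B(X,\ell_2)$ and $V \in B(\ell_2,Y)$ with the following property. For
every non-increasing sequence $\tau$ of non-negative numbers, and every $m$, the
operator $T_\tau = V D_\tau U$ satisfies
\begin{equation}\label{eq:family}
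\beta_m^2\tau_m \leq t_m(T_\tau) \leq a_m(T_\tau) \leq
(1+\delta_m)^2\beta_m^2\tau_m ,
\end{equation}
$\min\{x_m(T_\tau), y_m(T_\tau)\} \geq \beta_m^2\tau_m/\lambda_m$, and
$h_m(T_\tau) \geq \beta_m^2\tau_m/\lambda_m^2$.
\end{proposition}

\begin{proof}
Proposition~\ref{p:key} provides $V : \ell_2 \to Y$ and $V' : \ell_2 \to X^*$,
both satisfying \eqref{eq:key}. Let $U$ be the restriction of $(V')^*$ to $X$.
Then $U^* = V'$. Hence $\|(I-P_{m-1})U\| \leq (1+\delta_m)\beta_m$, and in
particular $U$ is compact. By the Hahn--Banach Theorem, the inequality
$\|U^*x\| \geq \beta_m|P_m x|$ implies that
\begin{equation}\label{eq:onto}
\overline{U(\ball(X))} \supset \beta_m \ball(\ell_2^m) .
\end{equation}

The operator $V D_\tau P_{m-1} U$ has rank less than $m$, and
\begin{equation}\label{eq:remainder}
T_\tau - V D_\tau P_{m-1} U =
\big[ V(I-P_{m-1}) \big] \big[ D_\tau(I-P_{m-1}) \big] \big[ (I-P_{m-1})U \big] .
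\end{equation}
The middle factor has norm $\tau_m$. This gives the upper estimate in
\eqref{eq:family}.

For the lower estimates, we may assume that $\beta_m\tau_m > 0$. If
$x \in \ell_2^m$, then $\|V D_\tau x\| \geq \beta_m\tau_m|x|$. Thus
$G = V(\ell_2^m)$ has dimension $m$, and
\begin{equation}\label{eq:head}
V D_\tau(\ball(\ell_2^m)) \supset \beta_m\tau_m \ball(G) .
\end{equation}
By \eqref{eq:onto} and \eqref{eq:head}, the closure of
$J T_\tau Q(\ball(\ell_1(\Lambda)))$ contains $\beta_m^2\tau_m\ball(JG)$. Now
\eqref{eq:KKM} shows that $t_m(T_\tau) \geq \beta_m^2\tau_m$.

By \eqref{eq:key}, the map $Vx \mapsto P_m x$ is well defined on $\ran V$, and
has norm at most $1/\beta_m$. Extend it to $v : Y \to \ell_2^m$, with
$\|v\| \leq \lambda_m/\beta_m$. Then $vT_\tau = P_m D_\tau U$, so
\eqref{eq:onto} and \eqref{eq:KKM} give $a_m(vT_\tau) \geq \beta_m\tau_m$. This
is the estimate for $y_m$.

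In the same way, there is $v' : X^* \to \ell_2^m$ with $v'U^* = P_m$ and
$\|v'\| \leq \lambda_m/\beta_m$. Its adjoint $u : \ell_2^m \to X^{**}$ satisfies
$U^{**}u = \iota$, where $\iota : \ell_2^m \to \ell_2$ is the inclusion. By local
reflexivity, $B(\ell_2^m,X)^{**} = B(\ell_2^m,X^{**})$ isometrically \cite{De}.
Hence $u$ is the pointwise weak$^*$ limit of a net of operators
$u_i : \ell_2^m \to X$ with $\|u_i\| \leq \lambda_m/\beta_m$. Since $U$ is
compact, $Uu_i \to \iota$ in norm. Using \eqref{eq:head} and \eqref{eq:KKM}, we
conclude that
$$
\lim_i a_m(T_\tau u_i) = a_m(V D_\tau \iota) \geq \beta_m\tau_m , \qquad
\lim_i a_m(v T_\tau u_i) = a_m(P_m D_\tau \iota) = \tau_m .
$$
The estimates for $x_m$ and $h_m$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apply Proposition~\ref{p:family} with $\beta_m = \sqrt{\alpha_m}$,
$(1+\delta_m)^2 = 1+\vr_m$, and $\tau = (1,1,\ldots)$. The operator is
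approximable, since we may assume that $\vr_m \leq 1$ for all $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
If $A \in B(\ell_2)$ and $a_m(A) > \rho > 0$, then, by the Spectral Theorem, $A$
is bounded below by $\rho$ on some $m$-dimensional subspace. Hence there are
contractions $w_1 : \ell_2^m \to \ell_2$ and $w_2 : \ell_2 \to \ell_2^m$ with
$w_2 A w_1 = \rho I$.

Let $T \in B(\ell_2,\ell_\infty)$, and apply this to $A = vT$, where
$v : \ell_\infty \to \ell_2$ is a contraction. We obtain a factorization
$\rho I = (w_2 v)(T w_1)$ through $\ell_\infty$, so $\rho\lambda_m \leq \|T\|$.
For $T \in B(\ell_1,\ell_2)$, take $A = Tu$, where $u : \ell_2 \to \ell_1$ is a
contraction. Then $\rho I = (u w_1)^*(w_2 T)^*$ factors through $\ell_\infty$,
and again $\rho\lambda_m \leq \|T\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $\beta_m = \alpha_m^{1/3}$. As $(\alpha_m)$ is admissible, we can choose
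$\delta_m \in (0,1)$ so that, for all $m$,
$$
(1+\delta_m)^2 \leq 1+\vr_m \qquad \text{and} \qquad
(1+\delta_m)^{-2}\beta_m \geq \beta_{m+1} .
$$
Take $U$ and $V$ from Proposition~\ref{p:family}, and consider the set
$$
K = \big\{ \tau \in c_0 : (1+\delta_m)^{-2}\beta_m \leq \tau_m \leq \beta_m
\text{ for all } m \big\} .
$$
It is convex and compact, and on it the norm topology coincides with the
topology of coordinatewise convergence. By the choice of $\delta_m$, every
$\tau \in K$ is non-increasing. So \eqref{eq:family} applies, and yields
\begin{equation}\label{eq:sandwich}
\beta_m^2\tau_m \leq s_m(T_\tau) \leq (1+\delta_m)^2\beta_m^2\tau_m
\qquad (\tau \in K) .
\end{equation}
Define a sequence $\Psi(\tau)$ by
$$
\Psi(\tau)_m = \frac{\alpha_m\tau_m}{s_m(T_\tau)} \quad \text{if } \alpha_m > 0 ,
\qquad \Psi(\tau)_m = 0 \quad \text{if } \alpha_m = 0 .
$$
By \eqref{eq:sandwich}, $\Psi$ is well defined, and maps $K$ into itself. It is
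continuous, because
$$
|s_m(T_\tau) - s_m(T_{\tau'})| \leq \|T_\tau - T_{\tau'}\| \leq
\|V\| \|U\| \|\tau - \tau'\|_\infty .
$$
By Schauder's Fixed Point Theorem, $\Psi(\tau) = \tau$ for some $\tau \in K$.
Let $T = T_\tau$. If $\alpha_m > 0$, then $\tau_m > 0$, and therefore
$s_m(T) = \alpha_m$. If $\alpha_m = 0$, then $s_m(T) = 0$ by
\eqref{eq:sandwich}. Finally, \eqref{eq:family} and the definition of $K$ give
$$
(1+\delta_m)^{-2}\alpha_m \leq t_m(T) \leq a_m(T) \leq (1+\delta_m)^2\alpha_m .
$$
This proves the additional estimate, and shows that $T$ is approximable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
(1) The domain is a Hilbert space, so $a_m(T) = c_m(T)$. By Pitt's Theorem
\cite[Proposition 2.c.3]{LT}, $T$ is compact, hence $c_m(T) \to 0$. Suppose that
$r = c_m(T) > 0$.

We first check that the infimum defining $c_m(T)$ is attained. Choose orthogonal
projections $\Pi_n$ of rank $m-1$ with $\|T(I-\Pi_n)\| \to r$, and orthonormal
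bases $(f_{i,n})_{i<m}$ of their ranges. Passing to a subsequence, assume that
$f_{i,n} \to f_i$ weakly for each $i$. Let $H = \{f_i : i < m\}^\perp$. For
$x \in H$ we have $|\Pi_n x| \to 0$, so $\|Tx\| \leq r|x|$. Thus $\codim H < m$,
and $\|T|_H\| = r$.

Write $Tx = (\langle x,w_j \rangle)_j$ for $x \in H$, with $w_j \in H$. Fix $i$
with $w_i \neq 0$, and put $w = w_i/|w_i|$. Let $x \in H$ be a unit vector
orthogonal to $w$, and let $\theta > 0$. Applying the triangle inequality in each
coordinate other than the $i$-th, we obtain
$$
2\|Tx\| + 2\theta|w_i| \leq \|T(x+\theta w)\| + \|T(x-\theta w)\| \leq
2r\sqrt{1+\theta^2} .
$$
Hence $c_{m+1}(T) \leq r\sqrt{1+\theta^2} - \theta|w_i|$, which is less than $r$
for small $\theta$.

(2) We use a renorming of the kind introduced by Read \cite{Re}. Let $(f_j)$ be
dense in the unit sphere of $\ell_2$, and let $Z$ be $\ell_2$ with the norm
$$
\|z\|_Z = |z| + \sum_{j=1}^\infty 2^{-j} |\langle z,f_j \rangle| .
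$$
Put $X = Z^*$, so that $X^* = Z$. Let $T : X \to c_0$ be compact, and let $s$
stand for $d$ or $t$. Then $s_m(T) \to 0$. Suppose that $r = s_m(T) > 0$.

Regard $\ell_\infty^N$ as a subspace of $c_0$, and let $T_N : X \to \ell_\infty^N$
consist of the first $N$ coordinates of $T$. Fix $N$ with $\|T - T_N\| < r$.
For operators into $\ell_\infty^N$ the scales $d$ and $t$ coincide, so
$d_m(T_N) = s_m(T_N) \leq r$. By compactness of the Grassmannians, there is
$F \subset \ell_\infty^N$ with $\dim F < m$ and $\|q_F T_N\| \leq r$. In other
words, if $E = F^\perp \subset \ell_1^N$, then $S = T_N^*|_E : E \to Z$ has norm
at most $r$.

For $A \subset \{1,\ldots,N\}$, let $E_A = \{b \in E : \supp b \subset A\}$.
Finitely many proper closed subspaces cannot cover a dense subset of the unit
sphere of $\ell_2$. Hence there is $j$ such that the functional
$\psi(b) = \langle Sb,f_j \rangle$ is non-zero on every $E_A$ with
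$S(E_A) \neq \{0\}$. We claim that $\|S|_{\ker\psi}\| < r$.

Otherwise, there is $b \in E$ with $\|b\|_1 = 1$, $\psi(b) = 0$, and
$\|Sb\|_Z = r$. Let $A = \supp b$. As $S(E_A) \neq \{0\}$, we can pick
$b' \in E_A$ with $\psi(b') \neq 0$. Since $\supp b' \subset \supp b$,
$$
\|b+\theta b'\|_1 + \|b-\theta b'\|_1 = 2 + O(\theta^2)
\qquad \text{as } \theta \to 0^+ .
$$
On the other hand, treating the $j$-th term of the norm of $Z$ separately, we get
$$
\|S(b+\theta b')\|_Z + \|S(b-\theta b')\|_Z \geq
2r + 2^{1-j}\theta|\psi(b')| .
$$
For small $\theta$ this contradicts $\|S\| \leq r$, and the claim is proved.

Let $F' \subset \ell_\infty^N$ be the annihilator of $\ker\psi$. Then
$\dim F' \leq m$, and the claim says that $\|q_{F'}T_N\| < r$. In $c_0$ we have
$\dist(Tx,F') = \max\{\dist(T_N x,F'), \|(T-T_N)x\|\}$. Therefore,
$s_{m+1}(T) \leq d_{m+1}(T) < r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
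One implication is Theorem~\ref{thm:exact}. Conversely, suppose that $(\alpha_m)$
is realized for every pair. If $s$ is $a$ or $c$, then
Proposition~\ref{prop:strict}(1) shows that it is admissible. If $s$ is $d$ or
$t$, then the same statement shows that $\alpha_m \to 0$, because
$s_m \leq a_m$. Take $X$ from Proposition~\ref{prop:strict}(2), and
$T \in B(X,c_0)$ with $s_m(T) = \alpha_m$. Then $a_m(JTQ) = t_m(T) \to 0$, so $T$
is compact. Hence $(\alpha_m)$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Let $T$ be the operator from the proof of Theorem~\ref{thm:approx}. Then
$a_m^{(\Gamma_p)}(T) \geq c_m^{(\Gamma_p)}(T) \geq c_m(T) \geq \alpha_m$. The
right hand side of \eqref{eq:remainder} is a factorization through $\ell_2$, in
which the product of the norms is at most $(1+\vr_m)\alpha_m$. Its $\gamma_p$
norm is therefore at most $K_p(1+\vr_m)\alpha_m$.
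\end{proof}

\end{document}
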